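\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cff}{cff}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\hC}{\widehat C}

\begin{document}
\title{Nearly Gorenstein normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the canonical trace ideal $\Tr_A(K_A)$ of an arbitrary normal surface singularity $A$ from a cycle on a resolution and a multiplication map on the cohomological cycle. This removes the rationality hypothesis from the trace formula and the nearly Gorenstein criterion of Maeda, Okuma, Watanabe and Yoshida. If $A$ is not rational, the colength of $\Tr_A(K_A)$ in its integral closure is at most $p_a(A)-1$, and this is sharp for every value of the arithmetic genus $p_a(A)$. In particular, the canonical trace of an elliptic singularity is integrally closed.

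We also classify the resolution graphs of all nearly Gorenstein rational singularities, with no condition on the fundamental cycle, and list the graded ones in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen--Macaulay local domain with a canonical module $K_A$, viewed as a fractional ideal. The product $\Tr_A(K_A)=K_A\cdot K_A^{-1}$ is the \emph{canonical trace ideal}. It is the unit ideal precisely when $A$ is Gorenstein, which leads to the next definition.

\begin{defn}[{\cite[2.2]{HHS}}]
$A$ is \emph{nearly Gorenstein} if $\m\subset\Tr_A(K_A)$.
\end{defn}

From now on $A$ is a \emph{surface singularity}: a non-regular excellent normal local domain of dimension two, having a canonical module and containing an algebraically closed field $k\cong A/\m$ of any characteristic.

Maeda, Okuma, Watanabe and Yoshida \cite{MOWY} asked how to read the nearly Gorenstein property from a resolution, and answered the question for rational singularities. They proved that $\Tr_A(K_A)=H^0(\cO_X(-F))$ on the minimal resolution $X$, where $F$ is the least cycle making $K_X+F$ anti-nef. Consequently $A$ is nearly Gorenstein exactly when $K_X+Z_f$ is anti-nef, $Z_f$ being the fundamental cycle. They then listed the graphs with this property when $Z_f$ is almost reduced, including the quotient singularities studied by Ding \cite{Di}. Beyond the rational case, Okuma, Watanabe and Yoshida \cite{OWY3} treated graded rings. They gave necessary conditions in general, a criterion for cones of degree at least $2g+1$ over curves of genus $g$, and a complete answer for cones with $g\le3$.

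Our aim is to prove a trace formula and a criterion for every surface singularity, and to complete the classification in the rational case.

Sections 2 and 3 are devoted to the formula. On a resolution $X$ with reduced exceptional divisor $E=\sum E_i$, let $C$ be the \emph{cohomological cycle}, the least cycle $C\ge0$ with $h^1(\cO_C)=p_g(A)$. Put $\hC=\max(C,E)$ and $\omega_C=\cO_C(K_X+C)$. For a cycle $F$, multiplication of sections gives a map of finite-dimensional vector spaces
\[
\mu_F\colon H^0(\omega_C)\otimes_k H^0(\omega_C^{-1}(-F))\longrightarrow H^0(\cO_C(-F)).
\]
A section of an invertible sheaf on a cycle is \emph{regular} if it generates the sheaf at every generic point. The \emph{arithmetic genus} $p_a(A)=\max_{D>0}(1-\chi(\cO_D))$ depends only on the resolution graph.

\begin{thm}[see Theorem \ref{t:trace} and Example \ref{e:sharp}]\label{Main1}
Let $A$ be any surface singularity, and let $X$ be the smallest resolution on which $K_A\cO_X$ is invertible. Let $F$ be the least cycle such that $\cO_{\hC}(-K_X-C-F)$ has a regular section. Then
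\[
\Tr_A(K_A)=\{f\in H^0(\cO_X(-F))\mid f|_C\in\Img\mu_F\}.
\]
If $A$ is not rational, then
\[
\ell_A\bigl(\overline{\Tr_A(K_A)}/\Tr_A(K_A)\bigr)\le\dim_k\Coker\mu_F\le p_a(A)-1,
\]
and for each value of $p_a(A)\ge 1$ there is a singularity with equality throughout. If $A$ is rational or elliptic, then $X$ is the minimal resolution and $\Tr_A(K_A)=H^0(\cO_X(-F))$.
\end{thm}

For a rational singularity we have $C=0$, and an invertible sheaf on $\hC=E$ has a regular section exactly when it is nef. So Theorem \ref{Main1} specializes to \cite[Theorem 1.2]{MOWY}. Section 4 extends \cite[Theorem 1.3]{MOWY} in the same way.

\begin{thm}[see Theorem \ref{t:crit} and Corollary \ref{c:ell}]\label{Main2}
Let $A$ be any surface singularity, and let $X$ be the smallest resolution on which $\m\cO_X=\cO_X(-M)$ is invertible. Then $A$ is nearly Gorenstein if and only if $K_X+C+M$ is anti-nef and $\mu_M$ is surjective. The second condition is automatic for rational and elliptic singularities.
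\end{thm}

Analytic data cannot be avoided here: already for $p_g(A)=1$, the graph does not determine whether $A$ is nearly Gorenstein (Example \ref{e:ell}). We do obtain purely combinatorial criteria when $p_g(A)=1$ and $Z_fC\le-2$, and, in any genus, when the self-intersection numbers are sufficiently negative.

In Section 5 we return to rational singularities. Their classification is given by a local rule on labelled trees.

\begin{defn}\label{d:adm}
An \emph{admissible tree} is a finite tree $T$, with integer labels $w_v\ge0$ on its vertices and a distinguished end $*$ of label $0$, such that:
\begin{enumerate}
\item[(T1)] Adjacent labels are coprime, and every vertex of label $0$ is an end.
\item[(T2)] If $w_v\ge2$, then the labels of the neighbours of $v$, taken modulo $w_v$ and suitably ordered, form the list
\[
(1)\qquad\text{or}\qquad(a,-a,-1,\dots,-1)
\]
for some $a$. In the second list $-1$ may be repeated any number $\ge0$ of times.
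\item[(T3)] If $w_v\ge1$, then the integer $b_v=\bigl(\sum_{u\sim v}(w_u+1)-2\bigr)/w_v$ is at least $2$.
\end{enumerate}
A \emph{graph of type $T$} is the tree $T\setminus\{*\}$ of smooth rational curves $E_v$, with $E_v^2=-b_v$ if $w_v\ge1$ and with arbitrary $E_v^2\le-2$ if $w_v=0$.
\end{defn}

\begin{thm}[see Theorem \ref{t:class}]\label{Main3}
A surface singularity is rational and nearly Gorenstein if and only if the graph of its minimal resolution is a chain of smooth rational curves or a graph of type $T$ for an admissible tree $T$. In the latter case $T$ is unique and $Z_f=\sum_{v\ne*}(w_v+1)E_v$.
\end{thm}

Negative definiteness and rationality need not be checked, since they follow from (T1)--(T3). In Section 6 we solve these conditions for star-shaped graphs. The result, Theorem \ref{t:graded}, extends the list of quotient singularities in \cite[Theorem 1.5]{MOWY} to all graded rational singularities.

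\section{The cohomological cycle on a resolution space}

Here we show that the cohomological cycle controls fixed components and base points.

\begin{nota}
Let $X\to\Spec A$ be a resolution, and write $K=K_X$ and $H^i(N)=H^i(X,\cO_X(N))$. For a cycle $D\ge0$ put $\omega_D=\cO_D(K+D)$ and $\chi(D)=\chi(\cO_D)=-D(D+K)/2$. The \emph{fixed part} of a divisor $N$ is the largest cycle $G\ge0$ with $H^0(N-G)=H^0(N)$. We call $N$ \emph{generated} if $\cO_X(N)$ is generated by global sections. All closed points of $X$ lie on $E$, so this can be tested on $E$.

The number $p_a(A)$ is independent of $X$. It is $0$ exactly for rational singularities \cite{Ar2}, and $1$ exactly for \emph{elliptic} ones, those with $\chi(Z_f)=0$ \cite{Wa,La2}.
\end{nota}

We use the vanishing theorem $H^1(K+N)=0$ for nef $N$, which holds in every characteristic \cite{La1,Gi}. For $D\ge0$ and $N$ nef it gives an exact sequence
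\begin{equation}\label{eq:adj}
0\to H^0(K+N)\to H^0(K+D+N)\to H^0(\omega_D(N))\to0 .
\end{equation}
Take $N=0$. Since $h^0(\omega_D)=h^1(\cO_D)$ and $K_A=\bigcup_DH^0(K+D)$, we have $h^1(\cO_D)=p_g(A)$ if and only if $H^0(K+D)=K_A$. Thus the cohomological cycle $C$ (cf.\ \cite[4.8]{Re}) is the least effective cycle with
\[
K_A=H^0(K+C).
\]
Its coefficients are the largest pole orders of elements of $K_A$. For every $D\ge C$ the map $H^1(\cO_X)\to H^1(\cO_D)$ is bijective.

\begin{lem}\label{l:omega}
The sheaf $\omega_C$ has a regular section, and $\chi(C)\le0$. If $\chi(C)=0$, in particular if $A$ is rational or elliptic, then $\omega_C\cong\cO_C$.
\end{lem}
\begin{proof}
By minimality, no component of $C$ is fixed for $K+C$. So a general element of $K_A$ gives an injection $\cO_C\to\omega_C$. Its cokernel has length $\chi(\omega_C)-\chi(\cO_C)=-2\chi(C)$.
\end{proof}

The elliptic case of this lemma is due to Konno; see \cite[\S3]{OWY2}. In the next lemma, (1) is taken from \cite[\S2]{OWY2}. The lifting of sections in (2) is in the spirit of \cite{Ar1} and \cite{NN}.

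\begin{lem}\label{l:lift}
Let $N$ be a divisor on $X$.
\begin{enumerate}
\item If $N$ has no fixed components, then $H^1(N)\to H^1(\cO_C(N))$ is bijective.
\item $N$ has no fixed components if and only if $\cO_{\hC}(N)$ has a regular section.
\item Every $E_i\not\subset C$ is isomorphic to $\PP^1$, and $N$ is generated if and only if $N$ is nef and $\cO_C(N)$ is generated.
\item If $N$ has no fixed components, then all its base points lie on $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A general section of $N$ has an affine divisor of zeros, so it induces a surjection $H^1(-C)\to H^1(N-C)$. The map $H^1(-C)\to H^1(\cO_X)$ is zero, hence so is $H^1(N-C)\to H^1(N)$.

(2) Necessity is clear. For sufficiency we prove:
\begin{equation}\label{eq:ext}
\text{if $s\in H^0(\cO_{\hC}(N))$ is regular, then $s|_E$ extends to $X$.}
\end{equation}
Let $D\ge\hC$, let $s\in H^0(\cO_D(N))$ be regular, and fix $E_i$. The obstructions to extending sections from $D$ to $D+E_i$ are given by the connecting maps
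\[
\partial\colon H^0(\cO_D)\to H^1(\cO_{E_i}(-D)),\qquad
\partial\colon H^0(\cO_D(N))\to H^1(\cO_{E_i}(N-D)).
\]
The first is surjective, because $h^1(\cO_{D+E_i})=h^1(\cO_D)$, and it kills the constants. Multiplication by $s|_{E_i}\ne0$ maps the first target onto the second. As $H^0(\cO_E)=k$, there is therefore $\nu\in H^0(\cO_D)$ with $\nu|_E=0$ and $s\,\partial\nu=-\partial s$. The Leibniz rule for \v Cech cocycles gives
\[
\partial((1+\nu)s)=\partial s+s\,\partial\nu+\nu|_{E_i}\,\partial s=0 .
\]
So $(1+\nu)s$ extends to a regular section on $D+E_i$ whose restriction to $E$ is $s|_E$. By induction $s|_E$ extends to every cycle $D\ge\hC$. The spaces $H^0(\cO_D(N))$ are finite-dimensional, so the theorem on formal functions yields \eqref{eq:ext}.

(3) Let $D\ge C$ and $E_i\not\subset D$, and consider
\[
0\to\cO_{D+E_i}\to\cO_D\oplus\cO_{E_i}\to\cO_{D\cap E_i}\to0 .
\]
Since $H^1(\cO_{D+E_i})\to H^1(\cO_D)$ is bijective, we get $H^1(\cO_{E_i})=0$, so $E_i\cong\PP^1$. We also get that $H^0(\cO_D)\to H^0(\cO_{D\cap E_i})$ is surjective, because $H^0(\cO_{E_i})=k$. These rings are Artinian, so the map is surjective on units.

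Now suppose that $N$ is nef and $\cO_C(N)$ is generated. Let $S\subset E$ be any finite set of closed points which meets every $E_i$ and contains all intersections of distinct components. Choose a section on $C$ with no zero in $S$, and add the components of $\hC-C$ one at a time as follows. Given a section $s$ on $D$ with no zero in $S$, choose a section $t$ of $\cO_{E_i}(N)$ with no zero in $S$. Lift the unit $t/s$ on $D\cap E_i$ to a unit $u$ on $D$, and glue $us$ to $t$. We end with a regular section on $\hC$ having no zero in $S$. By \eqref{eq:ext}, $N$ has no base point in $S$, and so $N$ is generated. The converse is clear.

(4) We may replace $A$ by its completion. The divisor $\Gamma$ of a general section of $N$ is finite over $\Spec A$, hence is a disjoint union of divisors $\Gamma_p$, one for each point $p\in\Gamma\cap E$. If $p\notin C$, then $\Gamma_p$ is nef and $\cO_C(\Gamma_p)$ is trivial. Thus $\Gamma_p$ is generated by (3), and $p$ is not a base point of $N$.
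\end{proof}

Starting from the minimal resolution, blow up points at which $K_A\cO_X$ is not invertible until none is left, and call the result $X_K$. Define $X_\m$ in the same way using $\m\cO_X$. These are the resolutions in Theorems \ref{Main1} and \ref{Main2}.

\begin{prop}\label{p:nofix}
On the minimal resolution, on $X_K$ and on $X_\m$, the divisor $K+C$ has no fixed components. In particular it is generated on $X_K$.
\end{prop}
\begin{proof}
We first treat any resolution on which every $(-1)$-curve meets $C$. Suppose that the fixed part $G$ of $K+C$ is nonzero. It has no component in common with $C$, and \eqref{eq:adj} shows that
\begin{equation}\label{eq:G}
H^0(\omega_C(-G))=H^0(\omega_C).
\end{equation}
Using $H^0(K+C-G)=H^0(K+C)$, then Lemma \ref{l:lift}(1) and $H^1(K)=0$, and finally \eqref{eq:G}, we find
\begin{align*}
\chi(\cO_G(K+C))&=h^1(K+C-G)-h^1(K+C)\\
&=h^1(\omega_C(-G))-h^1(\omega_C)=CG.
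\end{align*}
By Riemann--Roch this means $KG=G^2<0$. So $G$ contains a $(-1)$-curve, and there is a point $p\in C\cap G$.

The dual of \eqref{eq:G} says that $H^1(\cO_C)\to H^1(\cO_C(G))$ is bijective. Hence $H^0(\cO_C(G))\to H^0(\cO_{C\cap G}(G))$ is surjective, and some $u\in H^0(\cO_C(G))$ does not vanish at $p$. Let $\gamma$ be the section of $\cO_C(G)$ defined by $G$. By \eqref{eq:G}, each section of $\omega_C$ has the form $\gamma s$ with $s\in H^0(\omega_C(-G))$, and near $p$ it equals $(\gamma/u)\cdot us$. Here $us\in H^0(\omega_C)$, and $\gamma/u$ vanishes at $p$. By Nakayama's lemma the global sections generate the zero submodule of $\omega_{C,p}$. This contradicts Lemma \ref{l:omega}.

The condition on $(-1)$-curves is vacuous on the minimal resolution. It persists when a point of $C$ is blown up, since the new cohomological cycle contains the strict transform of $C$. Each point blown up in constructing $X_K$ or $X_\m$ is a base point of the moving part of $K+C$ or of $-E$, so it lies on $C$ by Lemma \ref{l:lift}(4).
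\end{proof}

\section{The canonical trace ideals of normal surface singularities}

The trace is a product of two modules of sections. The Koszul sequence below was used in \cite[Lemma 3.3]{MOWY} and \cite[\S2]{OWY2} to show that such a product contains all sections when one factor has $h^1=p_g(A)$, and in \cite[\S4]{OWY2} to estimate the defect in general. The new point is that the defect can be computed exactly on $C$. This holds even though sections of $\cO_C(N)$ need not extend to $X$.

\begin{prop}\label{p:mult}
Suppose that $L=K+C$ is generated and that $N$ has no fixed components. Let
\[
\mu\colon H^0(\omega_C)\otimes_kH^0(\cO_C(N))\to H^0(\omega_C(N))
\]
be the multiplication map. Then restriction to $C$ induces an isomorphism
\[
H^0(L+N)\big/\bigl(H^0(L)\cdot H^0(N)\bigr)\cong\Coker\mu,
\]
and $\dim_k\Coker\mu\le-\chi(C)$.
\end{prop}
\begin{proof}
Put $J=H^0(L)\cdot H^0(N)$. The restriction $\rho\colon H^0(L+N)\to H^0(\omega_C(N))$ is surjective by \eqref{eq:adj}, and clearly $\rho(J)\subset\Img\mu$.

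Fix $t\in H^0(N)$ vanishing on no $E_i$. Call $s\in H^0(L)$ \emph{good} if it vanishes on no $E_i$ and at none of the finitely many zeros of $t$ on $E$. The good sections form the complement of finitely many proper subspaces, so they span $H^0(L)$ over $k$. For good $s$ the Koszul sequence
\[
0\to\cO_X\xrightarrow{(s,t)}\cO_X(L)\oplus\cO_X(N)\to\cO_X(L+N)\to0
\]
is exact. Being locally split, it remains exact on $C$. We obtain isomorphisms, compatible with restriction,
\begin{align*}
\frac{H^0(L+N)}{tH^0(L)+sH^0(N)}&\cong\Ker\bigl(H^1(\cO_X)\to H^1(L)\oplus H^1(N)\bigr),\\
\frac{H^0(\omega_C(N))}{tH^0(\omega_C)+sH^0(\cO_C(N))}&\cong\Ker\bigl(H^1(\cO_C)\to H^1(\omega_C)\oplus H^1(\cO_C(N))\bigr).
\end{align*}
By Lemma \ref{l:lift}(1), restriction identifies the two kernels. It therefore identifies the two quotients, and in particular
\[
\rho^{-1}\bigl(sH^0(\cO_C(N))\bigr)\subset tH^0(L)+sH^0(N)\subset J .
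\]
Thus $\Ker\rho\subset J$, and $sH^0(\cO_C(N))\subset\rho(J)$ for every good $s$. By \eqref{eq:adj} the restrictions of good sections span $H^0(\omega_C)$. Hence $\rho(J)=\Img\mu$, which proves the isomorphism.

Finally, $\Coker\mu$ is a quotient of the second kernel above, which lies in the kernel of $s\colon H^1(\cO_C)\to H^1(\omega_C)$. This map is surjective because $s|_C$ is regular. So its kernel has dimension $h^1(\cO_C)-h^0(\cO_C)=-\chi(C)$.
\end{proof}

\begin{thm}\label{t:trace}
Let $X$ be a resolution on which $K+C$ is generated, for example $X_K$, and let $F$ be the fixed part of $-K-C$.
\begin{enumerate}
\item $F$ is the least cycle such that $\cO_{\hC}(-K-C-F)$ has a regular section, and $-F$ has no fixed components.
\item $\Tr_A(K_A)=\{f\in H^0(-F)\mid f|_C\in\Img\mu_F\}$. In particular,
\[
H^0(-F-C)\subset\Tr_A(K_A)\subset\overline{\Tr_A(K_A)}\subset H^0(-F).
\]
\item $\ell_A\bigl(H^0(-F)/\Tr_A(K_A)\bigr)=\dim_k\Coker\mu_F\le-\chi(C)$. If $A$ is not rational, then $-\chi(C)\le p_a(A)-1$.
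\end{enumerate}
\end{thm}
\begin{proof}
Put $L=K+C$ and $N=-L-F$. Neither has fixed components, so the same is true of $-F=L+N$. Let $F'$ be any cycle such that $-L-F'$ has no fixed components. Then $F'$ is anti-nef, hence effective, and a general section of $-L-F'$ shows that $F\le F'$. With Lemma \ref{l:lift}(2), this proves (1).

Since $K_A\cO_X=\cO_X(L)$, an element $g$ of the fraction field satisfies $gK_A\subset A$ exactly when $g\cO_X(L)\subset\cO_X$. So $K_A^{-1}=H^0(-L)=H^0(N)$, as in \cite[Lemma 3.1]{MOWY}, and $\Tr_A(K_A)=H^0(L)\cdot H^0(N)$. Now (2) and (3) follow from Proposition \ref{p:mult}, since $H^0(-F)$ is integrally closed and $C>0$ when $A$ is not rational.
\end{proof}

By Lemma \ref{l:lift}(2), $F$ can be reached from $F'=0$ in finitely many steps: replace $F'$ by $F'+E_i$ whenever all sections of $\cO_{\hC}(-K-C-F')$ vanish on $E_i$.

\begin{cor}\label{c:closed}
Suppose that $\chi(C)=0$ on the minimal resolution $X$, as holds for all rational and all elliptic singularities. Then $X=X_K$, and $\Tr_A(K_A)=H^0(-F)$ is integrally closed.
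\end{cor}
\begin{proof}
The divisor $K+C$ is nef by Proposition \ref{p:nofix} and trivial on $C$ by Lemma \ref{l:omega}. So it is generated by Lemma \ref{l:lift}(3), and Theorem \ref{t:trace} applies.
\end{proof}

For a $\mathbb Q$-divisor $D$ of positive degree on a smooth projective curve $B$, we write $R(B,D)$ for the ring $\bigoplus_{n\ge0}H^0(B,\lfloor nD\rfloor)$, localized at its graded maximal ideal. See \cite{Pi} for its resolution. The following example completes the proof of Theorem \ref{Main1}.

\begin{ex}\label{e:sharp}
Let $B$ be a hyperelliptic curve of genus $g\ge2$, let $H$ be a member of its $g^1_2$, and put $D=(2g-1)H$ and $A=R(B,D)$. (For small $g$ these rings appear in \cite[\S5]{OWY3} as examples which are not nearly Gorenstein.) On the minimal resolution, $E\cong B$ and $\cO_E(-E)\cong\cO_B(D)$. Since $H^1(B,nD)=0$ for $n\ge1$, we have $p_g(A)=g$ and $C=E$. From $1-\chi(E)\le p_a(A)\le p_g(A)$ we get $p_a(A)=g$.

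The sheaves $\omega_E=\cO_B((g-1)H)$ and $\omega_E^{-1}(-E)=\cO_B(gH)$ are generated. Hence $K+E$ and $-K-2E$ are generated, $F=E$, and $\Tr_A(K_A)\cO_X=\cO_X(-E)$. So $\overline{\Tr_A(K_A)}=H^0(-E)=\m$. All sections of $(g-1)H$ and $gH$ come from $\PP^1$, so $\mu_E$ has rank $2g$, whereas $h^0(B,D)=3g-1$. Therefore
\[
\ell_A\bigl(\overline{\Tr_A(K_A)}/\Tr_A(K_A)\bigr)=g-1=p_a(A)-1 .
\]
\end{ex}

\section{Criteria for the nearly Gorenstein property}

We now compare the trace with the maximal ideal. For a cone of degree at least $2g+1$ over a curve of genus $g$, the next theorem reduces to the criterion in \cite[\S5]{OWY3}.

\begin{thm}\label{t:crit}
Let $X=X_\m$ and $\m\cO_X=\cO_X(-M)$. The following are equivalent.
\begin{enumerate}
\item $A$ is nearly Gorenstein.
\item $K+C+M$ is anti-nef, and $\mu_M$ is surjective.
\item $(C+M)E_i\le E_i^2+2$ for every $E_i\not\subset C$, and $\mu_M$ is surjective.
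\end{enumerate}
If they hold, then $\omega_C$ is generated.
\end{thm}
\begin{proof}
Put $L=K+C$ and $N=-L-M$. By Proposition \ref{p:nofix}, $L$ has no fixed components.

(1)$\Rightarrow$(2). The product $(K_A\cO_X)(K_A^{-1}\cO_X)$ is $\cO_X$ or $\cO_X(-M)$, so both factors are invertible. Hence $K_A\cO_X=\cO_X(L)$, and $L$ and $\omega_C$ are generated. If $A$ is Gorenstein, then $L$ is trivial and (2) is clear. Otherwise $K_A^{-1}\cO_X=\cO_X(N)$. Thus $N$ is nef and $F=M$, and Theorem \ref{t:trace}(3) shows that $\mu_M$ is surjective.

(2)$\Rightarrow$(3). For $E_i\not\subset C$ we have $KE_i=-E_i^2-2$ by Lemma \ref{l:lift}(3).

(3)$\Rightarrow$(1). As $\cO_C(-M)$ is generated and $\mu_M$ is surjective, neither $\omega_C$ nor $\cO_C(N)$ has a base point. Together with the inequalities in (3), this shows that $N$ is nef. By Lemma \ref{l:lift}(3), both $L$ and $N$ are generated. Proposition \ref{p:mult} gives $K_A\cdot H^0(N)=H^0(-M)=\m$, so $\m\subset\Tr_A(K_A)$.
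\end{proof}

\begin{cor}\label{c:ell}
\begin{enumerate}
\item A rational or elliptic singularity is nearly Gorenstein if and only if $K+C+M$ is anti-nef on $X_\m$.
\item Suppose that $p_g(A)=1$ and that $Z_fC\le-2$ on the minimal resolution. Then $A$ is nearly Gorenstein if and only if $K+C+Z_f$ is anti-nef there. This condition depends only on the graph.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Lemma \ref{l:omega}, $\omega_C$ is trivial, so $\mu_M$ is surjective.

(2) Here $A$ is elliptic and $\chi(C)=0$. For $0<D<C$ we have $h^1(\cO_D)=0$, so $\chi(D)\ge1$. Thus $C$ is the minimally elliptic cycle of \cite{La2}, which is determined by the graph. By \cite[Theorem 1.1]{CFHR}, an invertible sheaf on $C$ is generated if its degree on each $D$ with $0<D\le C$ is at least $2-2\chi(D)$. This applies to $\cO_C(-Z_f)$. By Lemma \ref{l:lift}(3), $-Z_f$ is generated. Hence $X_\m$ is the minimal resolution and $M=Z_f$.
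\end{proof}

\begin{ex}\label{e:ell}
Let $B$ be an elliptic curve and $A=R(B,D)$ with $\deg\lfloor D\rfloor\ge1$. Then $p_g(A)=1$, $C$ is the central curve $E_0\cong B$, $Z_f=E$, and $\cO_{E_0}(-E)\cong\cO_B(\lfloor D\rfloor)$.

(1) If $\deg\lfloor D\rfloor\ge2$, Corollary \ref{c:ell}(2) says that $A$ is nearly Gorenstein if and only if each branch consists of a single curve. The necessity of this condition was shown in \cite[\S4]{OWY3}.

(2) Let $D=p+\frac12q$ with $p,q\in B$. For every choice of $p$ and $q$ we have $E=E_0+E_1$ with $E_0^2=E_1^2=-2$ and $E_0\cap E_1=\{q\}$. The ring $A$ is not Gorenstein, since $(K+C)E_1=1$. The sheaves $\cO_E(-E)$ and $\cO_E(-K-C-E)$ both restrict to $\cO_B(p)$ on $E_0$, and have degrees $1$ and $0$ on $E_1$. So the first always has a regular section, while the second has one exactly when $p\ne q$. By Lemma \ref{l:lift}(2) and Corollary \ref{c:closed}, $A$ is nearly Gorenstein if and only if $F=E$, that is, if and only if $p\ne q$. Thus the hypothesis $Z_fC\le-2$ cannot be dropped.
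\end{ex}

For sufficiently negative self-intersections, the criterion becomes combinatorial in every genus.

\begin{prop}\label{p:neg}
Suppose that on the minimal resolution $E$ has simple normal crossings and $h^1(\cO_E)>0$. Let $g_i$ be the genus of $E_i$, put $v_i=(E-E_i)E_i$, and assume that $-E_i^2\ge6g_i+4v_i-2$ for all $i$. Then $A$ is nearly Gorenstein if and only if every double point which disconnects $E$ lies on a rational end curve.
\end{prop}
\begin{proof}
We use standard facts on a connected nodal curve $Y$ with $h^1(\cO_Y)>0$ (cf.\ \cite{Ca}). An invertible sheaf whose degree on each component exceeds that of $\omega_Y$ has no $H^1$, and it is generated if the excess is always at least $2$. The sheaf $\omega_Y$ is generated exactly when no double point disconnects $Y$.

Put $d_i=\deg\omega_E|_{E_i}=2g_i-2+v_i\ge-1$. By assumption $-EE_i\ge3d_i+4\ge d_i+2$. So $\cO_E(-E)$ is generated and $H^1(\cO_E(-nE))=0$ for $n\ge1$. It follows that $0<C\le E$, that $X=X_\m$ and that $M=E$. The inequalities of Theorem \ref{t:crit}(3) become $CE_i+v_i\le2$.

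Suppose that $A$ is nearly Gorenstein. Then every $E_i\not\subset C$ which meets $C$ is a rational end. Since $E$ is connected, these are all the components outside $C$, and $C$ is connected. As $\omega_C$ is generated, no double point disconnects $C$.

Conversely, assume the condition on double points, and let $Y$ be $E$ with its rational ends removed. Then $h^1(\cO_Y)=p_g(A)$ and $\omega_Y$ is generated. Hence $C\le Y$ and $H^0(\omega_C)=H^0(\omega_Y)$, which forces $C=Y$. So the inequalities hold. Two general sections of $\omega_C$ give an exact sequence
\[
0\to\omega_C^{-2}(-E)\to\omega_C^{-1}(-E)^{\oplus2}\to\cO_C(-E)\to0 .
\]
The first term has no $H^1$ because $-EE_i>3d_i$. So $\mu_M$ is surjective.
\end{proof}

\section{Rational singularities with arbitrary fundamental cycle}

In this section we prove Theorem \ref{Main3}. We need two arithmetic lemmas. The first is a form of the observation of Graham, Lin and Lin \cite{GLL} on nearly linear sequences.

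\begin{lem}\label{l:linear}
Let $f\colon\{1,\dots,w\}\to\mathbb Z$ satisfy $f(a)+f(c)-f(a+c)\in\{0,1\}$ whenever $a+c\le w$. Then $(f(a)-1)/a<f(c)/c$ for all $a$ and $c$.
\end{lem}
\begin{proof}
We use induction on $a+c$. The case $a=c$ is trivial. If $a>c$, then $f(a)-1\le(f(a-c)-1)+f(c)<af(c)/c$. If $a<c$, then $f(c)\ge f(c-a)+(f(a)-1)>c(f(a)-1)/a$.
\end{proof}

The second is a finite version of Uspensky's theorem that three or more Beatty sequences never partition the positive integers. We adapt Graham's proof \cite{Gr}.

\begin{lem}\label{l:beatty}
Let $w\ge2$, and let $w_1,\dots,w_r$ $(r\ge1)$ be integers prime to $w$. The following are equivalent.
\begin{enumerate}
\item There is an integer $b$ with $\sum_j\lceil nw_j/w\rceil=nb+1$ for $1\le n<w$.
\item Modulo $w$ and up to order, $(w_1,\dots,w_r)$ is $(1)$ or $(a,-a,-1,\dots,-1)$.
\end{enumerate}
In this case $\sum_j(w_j+1)=bw+2$.
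\end{lem}
\begin{proof}
The last assertion follows by adding the equations for $n$ and $w-n$. Write $w_j=c_jw-e_j$ with $0<e_j<w$, numbered so that $e_1\ge e_2\ge\cdots$. The equation for $n=1$ reads $b=\sum c_j-1$, so (1) is equivalent to
\begin{equation}\label{eq:floor}
\sum_j\lfloor ne_j/w\rfloor=n-1\qquad(1\le n<w).
\end{equation}
Terms with $e_j=1$ vanish, and \eqref{eq:floor} holds for any pair $(e,w-e)$ with $e$ prime to $w$. So (2) implies (1).

Assume \eqref{eq:floor}. For $n=w-1$ it gives $\sum(e_j-1)=w-2$. This settles the case $r=1$. For $r\ge2$ it reduces us to showing that $e_j=1$ for $j\ge3$, and we may assume $e_2\ge2$. For $0<e<w$ prime to $w$, put
\[
S(e)=\{1\le n\le w-2\mid\lfloor(n+1)e/w\rfloor>\lfloor ne/w\rfloor\}
=\{\lfloor iw/e\rfloor\mid1\le i<e\}.
\]
This set is invariant under $n\mapsto w-1-n$. If $e\ge2$, its least element is $\lfloor w/e\rfloor$, and its consecutive elements differ by $\lfloor w/e\rfloor$ or $\lfloor w/e\rfloor+1$.

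By \eqref{eq:floor} the sets $S(e_j)$ partition $\{1,\dots,w-2\}$, and so do $S(e_1)$ and $S'=S(w-e_1)$. Hence $S'$ is the disjoint union of the $S(e_j)$ with $j\ge2$. By our numbering $1\in S(e_1)$, and $S'$ and $S(e_2)$ have the same least element $m\ge2$. By symmetry they also have the same greatest element. The gaps of $S'$ are at least $m$, while those of $S(e_2)$ are at most $m+1<2m$. Therefore $S'=S(e_2)$, and $S(e_j)=\emptyset$ for $j\ge3$.
\end{proof}

Recall that a \emph{computation sequence} for $Z_f$ starts from one component and passes from $D$ to $D+E_i$ when $DE_i>0$; it always ends at $Z_f$. If $A$ is rational, then $DE_i=1$ at every step \cite{La1}. Moreover $E$ is then a tree of smooth rational curves with normal crossings, $\m\cO_X=\cO_X(-Z_f)$, and $\chi(D)\ge1=\chi(Z_f)$ for all $D>0$ \cite{Ar2}.

\begin{thm}\label{t:class}
Let $\Gamma$ be the graph of the minimal resolution of a surface singularity $A$. The following are equivalent.
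\begin{enumerate}
\item $A$ is rational and nearly Gorenstein.
\item $\Gamma$ is a chain of smooth rational curves, or a graph of type $T$ for an admissible tree $T$.
\end{enumerate}
Every graph of type $T$ is negative definite and has fundamental cycle $\sum_{v\ne*}(w_v+1)E_v$. The tree $T$ is determined by the graph.
\end{thm}
\begin{proof}
By Corollary \ref{c:ell}(1), or \cite[Theorem 4.2]{MOWY}, a rational singularity is nearly Gorenstein exactly when $K+Z_f$ is anti-nef. A chain of smooth rational curves is rational with $Z_f=E$, and satisfies this condition. We exclude chains from now on.

On a tree of smooth rational curves with $b_v=-E_v^2$, a cycle $Z=\sum(w_v+1)E_v$ satisfies
\[
(K+Z)E_v=\sum_{u\sim v}(w_u+1)-b_vw_v-2 .
\]
Attach a new vertex $*$ of label $0$ to a vertex $o$, and call the enlarged tree $T$. Then the equations $(K+Z)E_v=-\delta_{vo}$ take the form
\begin{equation}\label{eq:bal}
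\sum_{u\sim v\text{ in }T}(w_u+1)=b_vw_v+2\qquad(v\ne*).
\end{equation}

\smallskip
(2)$\Rightarrow$(1). Consider a graph of type $T$, and let $o$ be the neighbour of $*$. By (T1), the neighbour of a vertex of label $0$ has label $1$. Thus $w_o=1$ and \eqref{eq:bal} holds. Put $W=\sum w_vE_v$ and $Z=W+E$. Then $ZE_v=2-b_v-\delta_{vo}\le0$, strictly for $v=o$, so the graph is negative definite. Also $\chi(Z)=-Z(K+Z)/2=1$.

We claim that $h^0(\cO_Z)=1$. Consider the cycles $\lceil tW\rceil$ for $0<t\le1$. For small $t$ this is the reduced support of $W$, which is connected by (T1). As $t$ passes a value $t_0<1$, we add those $E_v$ for which $n=t_0w_v$ is a positive integer. Such vertices have $w_v\ge2$, and no two are adjacent because adjacent labels are coprime. By (T2) and Lemma \ref{l:beatty},
\[
\lceil t_0W\rceil E_v=-nb_v+\sum_{u\sim v}\lceil nw_u/w_v\rceil=1 .
\]
So $W$ is reached by steps $D\mapsto D+E_v$ in which the kernel of $\cO_{D+E_v}\to\cO_D$ is $\cO_{\PP^1}(-1)$. Hence $h^0(\cO_W)=1$.

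The kernel of $\cO_Z\to\cO_W$ is $\cO_E(-W)$. An invertible sheaf on $E$ is determined by its degrees, so $\cO_E(K+Z)\cong\cO_E(-p)$ for a general point $p\in E_o$. By duality,
\[
h^0(\cO_E(-W))=h^1(\cO_E(K+Z))=h^1(\cO_E(-p))=0 .
\]
This proves the claim, and then $\chi(Z)=1$ gives $h^1(\cO_Z)=0$.

Since $-K-Z$ is nef, $H^1(-Z)=0$. Therefore $p_g(A)=0$. The claim also gives $H^0(-Z)=\m$. The nef divisor $-Z$ is generated, so $Z=Z_f$, and $A$ is nearly Gorenstein. The labels and the vertex $o$ are recovered from $Z_f$ and $K+Z_f$, which gives the uniqueness of $T$.

\smallskip
(1)$\Rightarrow$(2). Write $Z=Z_f=\sum(w_v+1)E_v$.

\smallskip\noindent
{\bf Step 1.} \emph{The vertices of label $0$.}
If $w_v=0$, then $\sum_{u\sim v}(w_u+1)\le2$. So if two vertices of label $0$ were adjacent, connectedness would force all labels to be $0$ and $\Gamma$ to be a chain. Hence each vertex of label $0$ is an end, its neighbour has label $1$, and $(K+Z)E_v=0$ there. Since $Z(K+Z)=-2$, there is a vertex $o$ with $w_o=1$ such that $(K+Z)E_v=-\delta_{vo}$ for all $v$. This is case (4.b) of \cite[Theorem 4.2]{MOWY}.

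Attach $*$ to $o$. Then \eqref{eq:bal} holds, and hence so does (T3). Fix $v$ with $w=w_v\ge2$, and let $E_1,\dots,E_r$ be its neighbours. By Lemma \ref{l:beatty}, it remains to show that
\begin{equation}\label{eq:goal}
\gcd(w_j,w)=1\quad\text{and}\quad\sum_j\lceil nw_j/w\rceil=nb_v+1\quad(1\le n<w).
\end{equation}

\smallskip\noindent
{\bf Step 2.} \emph{Nearly linear sequences.}
Let $\mathcal S_n$ be the set of effective cycles $D$ with $\cff_{E_v}(D)=n$ and $DE_u\le0$ for all $u\ne v$. It is closed under minima, and for $n\ge1$ its members have full support. Run a computation sequence for $Z$ starting at $E_v$, adding $E_v$ again only when no other component can be added. For $1\le n\le w$, let $D_n$ be the last term whose coefficient at $E_v$ is $n$. (These are the cycles $x(n)$ of \cite{Ne}.) Then $D_n\in\mathcal S_n$, and $D_nE_v=1$ because the next term is $D_n+E_v$.

The cycle $D_n$ is the least member of $\mathcal S_n$. Indeed, if $D\le Y\in\mathcal S_n$ and $DE_u>0$ with $u\ne v$, then $D+E_u\le Y$; so all terms up to $D_n$ are at most $Y$. In particular $D_a+D_c\ge D_{a+c}$ for $a+c\le w$. Put $m_j(n)=\cff_{E_j}(D_n)$. The equation $D_nE_v=1$ says
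\begin{equation}\label{eq:sum}
\sum_jm_j(n)=nb_v+1 .
\end{equation}
Thus the numbers $m_j(a)+m_j(c)-m_j(a+c)$ are nonnegative, and their sum over $j$ is $1$. So each of them is $0$ or $1$.

\smallskip\noindent
{\bf Step 3.} \emph{Symmetry.} We show that
\begin{equation}\label{eq:sym}
m_j(n)+m_j(w-n)=w_j+1\qquad(1\le n<w).
\end{equation}
The cycles $Y=D_n+D_{w-n}$ and $Z'=Z-E_v$ lie in $\mathcal S_w$. We have $YE_v=2$ and $Z'E_v=(K+Z)E_v+2=2$. Write $\min(Y,Z')=Z'-P$ with $P\ge0$. The cycle $P$ does not contain $E_v$. It does not contain $E_o$ either, since $\cff_{E_o}(Y)\ge2=\cff_{E_o}(Z')$. Hence $(K+Z)P=0$. As $Z'-P\in\mathcal S_w$, we get
\[
0\ge(Z'-P)P=-KP-E_vP-P^2=2\chi(P)-E_vP .
\]
If $P>0$, then $E_vP\ge2$, so $Z'-P$ is a nonzero anti-nef cycle smaller than $Z_f$. This is impossible, and therefore $Y\ge Z'$. The effective cycle $Y-Z'$ does not contain $E_v$, and $(Y-Z')E_v=0$. So it contains no neighbour of $E_v$, which is \eqref{eq:sym}.

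\smallskip\noindent
{\bf Step 4.} \emph{Conclusion.}
Fix $j$. Put $f(n)=m_j(n)$ for $n<w$ and $f(w)=w_j+1$. By Steps 2 and 3, Lemma \ref{l:linear} applies to $f$. With $a=w$ it gives $m_j(n)>nw_j/w$ for $1\le n<w$. Applying this also to $w-n$ and using \eqref{eq:sym}, we obtain
\[
nw_j/w<m_j(n)<nw_j/w+1 .
\]
So $nw_j/w$ is not an integer for $1\le n<w$, and $m_j(n)=\lceil nw_j/w\rceil$. Now \eqref{eq:sum} gives \eqref{eq:goal}.
\end{proof}

\begin{rem}
For a graph of type $T$, the fundamental cycle is almost reduced exactly when $b_v=2$ for all $v$ with $w_v\ge1$. With $z_v=w_v+1$, this says that $\sum_{u\sim v}z_u=2z_v$ at every vertex of $T$. Then $T$ is one of the extended Dynkin diagrams $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, and we recover \cite[Theorem 5.2]{MOWY}.
\end{rem}

\begin{ex}
(1) Give the label $1$ to every vertex of an arbitrary finite tree, and attach enough ends of label $0$ to satisfy (T3). Choosing one such end as $*$ gives an admissible tree. So every tree occurs as the locus where $Z_f$ has coefficient $2$.

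(2) For $w\ge3$ the labelled tree
\[
\begin{array}{ccccccccccccc}
0&-&1&-&\cdots&-&w&-&\cdots&-&1&-&0\\
&&&&&&|\\
&&&&&&1
\end{array}
\]
is admissible, with $*$ at the left end. The lower vertex has $b_v=w-1$, and all other vertices of positive label have $b_v=2$. The case $w=3$ is type $E_7$. In general $Z_f$ has a coefficient $w+1$. So the coefficients, which are at most $6$ in the almost reduced case, are unbounded even for graphs with three branches.
\end{ex}

\section{Graded rational singularities}

Apart from those whose graph is a chain, the graded rational singularities have the form $R(\PP^1,D)$, where
\[
D=bQ-\sum_{i=1}^r\frac{p_i}{q_i}P_i,\qquad r\ge3,\quad\deg D>0 .
\]
Here $Q$ is any point, the points $P_i$ are distinct, and $0<p_i<q_i$ are coprime. The minimal good resolution of such a ring has a central curve of self-intersection $-b$ and $r$ branches, given by the Hirzebruch--Jung continued fractions of the $q_i/p_i$ \cite{Pi}. In the following theorem, the necessity of $b=r-1$ was observed in \cite[\S4]{OWY3}.

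\begin{thm}\label{t:graded}
$R(\PP^1,D)$ is rational and nearly Gorenstein if and only if $b=r-1$ and the following holds after renumbering the $P_i$. There are coprime integers $1\le a\le w$ and an ordering $(a_1,\dots,a_r)$ of $(a,w-a,w-1,\dots,w-1)$ such that
\begin{enumerate}
\item $wp_i-a_iq_i=1$ for $i\ge2$;
\item $(p_1,q_1)=(a_1,w)+t(p',q')$ for some integers $t\ge0$, $p'$ and $q'\ge w$ with $a_1q'-wp'=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider one branch, with $q/p=[c_1,\dots,c_l]$ read from the centre. Define $V_j=(\beta_j,\alpha_j)$ by $V_{-1}=(-1,0)$, $V_0=(0,1)$ and $V_j=c_jV_{j-1}-V_{j-2}$. Then $V_l=(p,q)$, the $\alpha_j$ increase strictly, and $\beta_j\alpha_{j-1}-\alpha_j\beta_{j-1}=1$. Given integers $y_0=w\ge1$ and $y_1=a'$, the recurrence $y_{j-1}+y_{j+1}=c_jy_j$ has the solution $y_j=a'\alpha_{j-1}-w\beta_{j-1}$. We distinguish three boundary conditions:
\begin{enumerate}
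\item[(A)] $y_{l+1}=-1$, that is, $wp-a'q=1$;
\item[(B)] $(y_l,y_{l+1})=(1,0)$, that is, $(a',w)=(p,q)$;
\item[(C)] $y_{l-1}=y_l=1$, that is, $(a',w)=V_{l-1}-V_{l-2}$.
\end{enumerate}
Thus (A) is condition (1), and (B) is condition (2) with $t=0$. Condition (C) gives (2) with $t=c_l-1$ and $(p',q')=V_{l-1}$. Conversely, (2) with $t\ge1$ gives $pq'-qp'=1$ and $0<q'<q$. Then $(p',q')=V_{l-1}$ and $c_l=\lceil q/q'\rceil=t+1$, so (C) holds.

Since all $c_j\ge2$, running the recurrence backwards gives $y_0\ge\dots\ge y_l=1$ in cases (B) and (C). In case (A) it gives $y_0>\dots>y_l\ge0$, because $y_l<0$ would force $y_0<0$.

Suppose that $R(\PP^1,D)$ is rational and nearly Gorenstein. Then the minimal good resolution is minimal, and its graph is of type $T$. Let $w\ge1$ be the central label and $o$ the neighbour of $*$. By \eqref{eq:bal}, the labels on a branch not containing $o$ form a sequence $y_1,\dots,y_l$ satisfying (A). In the same way, the labels beyond $o$ decrease strictly from $w_o=1$, so on a branch at most one vertex lies beyond $o$.

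Take as first branch the one containing $o$, or any branch if $o$ is the centre. If $o$ is its last vertex, its labels are $y_1,\dots,y_l$ with (B). Otherwise $o$ is in position $l-1$ (position $0$ being the centre), and the labels are $y_1,\dots,y_{l-1},0$ with (C). In this case the last vertex and $*$ together contribute $2=y_l+1$ to \eqref{eq:bal}.

Let $a_i$ be the value of $y_1$ on the $i$-th branch. If $w=1$, then $(a_1,\dots,a_r)=(1,0,\dots,0)$. If $w\ge2$, the $a_i$ are the labels adjacent to the centre and $0<a_i<w$, so (T2) shows that they form an ordering of $(a,w-a,w-1,\dots,w-1)$. In both cases \eqref{eq:bal} at the centre reads $\sum(a_i+1)=bw+2$, which gives $b=r-1$.

Conversely, given the data in the statement, label the centre by $w$, and label the branches and attach $*$ as just described. Consecutive $y_j$ are coprime because $\gcd(a_i,w)=1$, and the label $0$ occurs only at ends. So (T1) holds. The recurrence gives (T2) and \eqref{eq:bal} on the branches. At the centre they follow from the form of the $a_i$ and $b=r-1$. All weights are at least $2$, so (T3) holds, and Theorem \ref{t:class} applies.
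\end{proof}

\end{document}
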